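\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Per}{\mathrm{Per}}

\begin{document}

\title[The homeomorphism problem for Pisot tiling spaces]{Decidability of the homeomorphism problem for Pisot tiling spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an algorithm deciding whether two self-similar tiling spaces with irrational Pisot inflation factors are homeomorphic, in any dimension.
In the plane the algorithm covers all Pisot factors, integers included.
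The main step is to control the linear part of a homeomorphism, which can be arbitrarily far from a similarity.
It follows that, for an irrational Pisot factor, the linear symmetries of the tiling space form a virtually abelian group.
\end{abstract}

\maketitle

\section{Introduction}

At the end of \cite{Durand}, Durand lists open decision problems for morphic sequences, and asks the same questions for self-similar tilings and square multidimensional substitutions.
One of them is orbit equivalence.
The orbits of a tiling flow are the path components of the tiling space, so for tilings this is the following classification problem.

\medskip

{\bf Input:}
Two primitive non-periodic tile substitutions of $\R^d$ with finite local complexity, and with inflation factors $\lambda$ and $\lambda'$.

{\bf Question:}
Are their tiling spaces homeomorphic?

\medskip

We count the integers greater than $1$ among the Pisot numbers. Our main result is the following.

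\begin{theo}
\label{theo:main}
Suppose $\lambda$ and $\lambda'$ are Pisot numbers. The homeomorphism problem is decidable
\begin{enumerate}
\item in every dimension $d\geq 2$, when $\lambda$ is irrational;
\item without further assumption, when $d=2$.
\end{enumerate}
\end{theo}

The tiles may be fractal, and nothing is assumed on the spectrum or on the symmetries.
The first statement covers the standard models of quasicrystals, such as the Penrose, Ammann--Beenker and Danzer tilings.
The second adds the chair, the half-hex, and the suspensions of all primitive aperiodic square substitutions of $\Z^2$.
We do not settle integer factors in dimension $d\geq 3$, nor non-Pisot factors.

Many invariants have been designed to tell tiling spaces apart: cohomology \cite{AP,ORS}, asymptotic composants and branch loci \cite{BD,BO,Gahler}, and finite covers \cite{GLS}.
To our knowledge none of them yields a decision procedure in dimension two or more.
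The known algorithms for isomorphism concern conjugacy. They are due to Durand and Leroy \cite{DL} for minimal substitution subshifts, and to Cabezas and Leroy \cite{CL} for constant-shape substitutions with a common expansion matrix.
Barge and Swanson \cite{BS} in dimension one, and Kwapisz \cite{Kwapisz} in general, proved that homeomorphic self-similar tiling spaces are conjugate up to a linear map $A$.

The difficulty is to find $A$.
In dimension one it is a scalar, which can be normalized with the inflation.
In higher dimension it ranges over a set that is not compact modulo scalars, and large distortions do occur.
One factor of a product of tilings can be inflated alone, and the half-hex admits every matrix of $\GL_2(\Z)$ \cite{CP}.
We show that, in the cases of Theorem \ref{theo:main}, symmetries of these two kinds account for all the non-compactness, and we treat each kind effectively.

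For a tiling space $\Omega$, let $G(\Omega)$ be the group of $A\in\GL_d(\R)$ for which some homeomorphism $h$ of $\Omega$ satisfies $h(T-x)=h(T)-Ax$ for all $T$ and $x$.
Kwapisz \cite{Kwapisz} introduced this general linear group and related it to the mapping class group.
The proof of Theorem \ref{theo:main} determines its structure.

\begin{theo}
\label{theo:group}
If the inflation factor is an irrational Pisot number, then $G(\Omega)$ has a subgroup of finite index that is diagonal in some basis and isomorphic to $\Z^r$, with $1\leq r\leq d$.
\end{theo}

Section \ref{sec:background} fixes the notation and the form of the input.
Section \ref{sec:bounded} reduces the problem to bounding the distortion of $A$.
It relies on known ideas: the rigidity argument of \cite{Kwapisz} (see also \cite{CD,HRS}), and the renormalization of block maps of \cite{ST,DL}.
Section \ref{sec:pisot} is the core of the paper. There we attach to $\Omega$ a colouring of $\R^d$ and a finite set of hyperplanes, both respected by $A$, and we treat diagonal matrices.
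We use a variant of Solomyak's graph of overlaps \cite{Sol97}, and convex hulls of self-similar sets in the spirit of \cite{SW}.
Directions of non-expansiveness were used earlier, under geometric hypotheses, to restrict the symmetries of constant-shape substitutions \cite{Bustos,Cabezas}.
Both theorems are proved in Section \ref{sec:decid}, and Section \ref{sec:remarks} discusses what is left open.

\section{Background}
\label{sec:background}

\subsection{Tilings}

Throughout, $d\geq 2$, $B(x,r)$ is the open Euclidean ball, and $B(r)=B(0,r)$.
To each letter $a$ of a finite alphabet is attached a non-empty compact set $F_a\subset\R^d$ that is the closure of its interior.
A {\em tile} is a pair $(x,a)$. Its {\em position} is $x$ and its {\em support} is $x+F_a$.
A {\em tiling} is a set of tiles whose supports cover $\R^d$ and have disjoint interiors.

We write $T|_U$ for the set of tiles of $T$ with position in $U$, and we say that $T_1=T_2$ {\em on} $U$ when $T_1|_U=T_2|_U$.
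The {\em $R$-patch} of $T$ at a position $x$ is $(T-x)|_{B(R)}$.
Two tilings are close if they agree on a large ball $B(R)$ after a small translation.

\subsection{Substitutions and tiling spaces}

A {\em substitution} with {\em inflation factor} $\lambda>1$ assigns to each letter $a$ a finite set $\omega(a)$ of tiles that tile $\lambda F_a$.
Their positions are the {\em digits}.
The tiles of $\omega(x,a)=\omega(a)+\lambda x$ are the {\em children} of $(x,a)$.
We always assume that $\omega$ is primitive and that it fixes a tiling $P$ such that:
\begin{itemize}
\item every finite subset of $P$ has a translate in some $\omega^n(a)$;
\item $P$ has finitely many $R$-patches for each $R$;
\item $P$ has no non-zero period.
\end{itemize}
The {\em tiling space} $\Omega$ is the closure of the translation orbit of $P$.

We recall the following facts from \cite{Sol97,Sol98,AP}.
The number $\lambda$ is an algebraic integer.
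The space $\Omega$ is compact, and the translation action is free, minimal and uniquely ergodic.
Its orbits are the path components.
Every $R$-patch occurs in every tiling of $\Omega$ with bounded gaps ({\em repetitivity}).
The map $\omega$ is a homeomorphism of $\Omega$ with $\omega(T-x)=\omega T-\lambda x$.
Finally, there is $c_0$ such that $\omega T_1=\omega T_2$ on $B(c_0)$ implies $T_1=T_2$ on $B(1)$ ({\em recognizability}).

Let $\delta$ bound the norms of the digits, and set $\rho=\delta/(\lambda-1)$.
Each $F_a$ lies in the closure of $B(\rho)$.
If a tile at $x$ has a child at $y$, then $|x|-\rho\leq(|y|-\rho)/\lambda$.
Hence every tile of $P$ descends from the {\em seed} $P|_{B(\rho+1)}$.

The input consists of $\lambda$, the sets $\omega(a)$ and the seed, with coordinates in the field $K=\Q(\lambda)$.
Every self-similar tiling takes this form after a choice of positions for the tiles and a linear change of coordinates (Thurston, Kenyon; see \cite{LS}).
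Primes always refer to the second input.

\subsection{Computable constants}

\begin{lemma}
\label{lemma:compute}
For each $R$, the list of $R$-patches is computable.
For each $m$, the tilings of $\Omega$ fixed by $\omega^m$ are finite in number, have their positions in $K^d$, and have computable seeds.
\end{lemma}

\begin{proof}
We may assume $R\geq2\rho$.
Two tiles at distance less than $R$ have parents at distance less than $(R+2\delta)/\lambda\leq R$.
So a tile and its $R$-patch determine the $R$-patches of its children.
Start from the tiles of the seed and add children until nothing new appears. This produces the whole list.

Let $\omega^mQ=Q$.
The parent map of $\omega^m$ sends $Q|_{B(\rho+1)}$ into itself, so it has a cycle, of computably bounded length $k$.
A position $x$ on this cycle satisfies $x=\lambda^{mk}x+u$, where $u$ is a digit of $\omega^{mk}$.
This leaves finitely many $x\in K^d$, and thus finitely many candidates for the seed of $Q$.
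We keep those that $\omega^m$ reproduces.
\end{proof}

Given these lists, a statement about the restrictions of tilings to a fixed ball is a first-order sentence over the reals with algebraic parameters. It is decidable by Tarski's theorem.
In particular $c_0$ and the gaps in the repetitivity property are computable.
Summing geometric series, we obtain a computable $c\geq\rho+1$ such that, for all $n\geq0$, $x$ and $r>0$,
\begin{align}
T_1=T_2\hbox{ on }B(x,r+c)&\ \Longrightarrow\ \omega^nT_1=\omega^nT_2\hbox{ on }B(\lambda^nx,\lambda^nr),\label{eq:up}\\
\omega^nT_1=\omega^nT_2\hbox{ on }B(\lambda^nx,\lambda^n(r+c-1))&\ \Longrightarrow\ T_1=T_2\hbox{ on }B(x,r).\label{eq:down}
\end{align}
We take the same $c$ for both inputs.
Every ball of radius $c$ contains a position of every tiling.

\subsection{Coincidence sets}

We say that $T_1$ and $T_2$ have the same {\em germ} at $x$ if, for some $\varepsilon>0$ and all large $n$, we have $\omega^nT_1=\omega^nT_2$ on $B(\lambda^nx,\lambda^n\varepsilon)$.
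This is an equivalence relation.
The set $C(T_1,T_2)$ of such points $x$ is open, and we denote its complement by $D(T_1,T_2)$.
We omit the pair when it is clear.
We have
$$
C(T_1-y,T_2-y)=C(T_1,T_2)-y \quad\hbox{and}\quad C(\omega T_1,\omega T_2)=\lambda C(T_1,T_2).
$$
If $J\subset C$ is compact, then $\omega^nT_1=\omega^nT_2$ on $\lambda^nJ+B(c)$ for large $n$.
With \eqref{eq:up} and \eqref{eq:down} this gives
\begin{equation}
\label{eq:C}
\begin{aligned}
T_1=T_2\hbox{ on }B(x,r+c)&\ \Longrightarrow\ B(x,r)\subset C(T_1,T_2),\\
B(x,r+c)\subset C(T_1,T_2)&\ \Longrightarrow\ T_1=T_2\hbox{ on }B(x,r).
\end{aligned}
\end{equation}
We set $C_w=C(P,P-w)$ and $D_w=D(P,P-w)$. Note that $C_{\lambda w}=\lambda C_w$.

\section{Isomorphisms of bounded distortion}
\label{sec:bounded}

No Pisot hypothesis is needed in this section.

\subsection{From homeomorphisms to isomorphisms}

\begin{defi}
Let $A\in\GL_d(\R)$.
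An {\em $A$-conjugacy} is a homeomorphism $h:\Omega\to\Omega'$ such that $h(T-x)=hT-Ax$.
It has {\em radius} $r$ if $T_1=T_2$ on $B(r)$ implies $hT_1=hT_2$ on $B(c)$.
It is {\em local} if both $h$ and $h^{-1}$ have a radius.
When $\lambda=\lambda'$, an {\em isomorphism} with {\em matrix} $A$ is a local $A$-conjugacy such that $h\omega^j=\omega'^jh$ for some $j\geq1$.
Its {\em distortion} is $\|A\|\,\|A^{-1}\|$.
\end{defi}

Products and inverses of isomorphisms are isomorphisms, and $\omega$ is one with matrix $\lambda I$.

\begin{lemma}
\label{lemma:finite}
Given $M$ and $r\geq c$, one can compute a finite set of matrices and an integer $N$ with the following properties.
If an $A$-conjugacy has radius $r$ and $\|A\|\leq M$, then $A$ is in this set.
Among $N+1$ such conjugacies, two differ by a translation.
\end{lemma}

\begin{proof}
By repetitivity we can find independent vectors $w_1,\dots,w_d$ with $P-w_i=P$ on $B(r)$.
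Then $hP-Aw_i=hP$ on $B(c)$.
So $Aw_i$ is a difference of two positions of $hP$, of norm at most $M|w_i|$.
This gives the finite set, and a bound on $\|A^{-1}\|$.

Composing $h$ with a translation of norm less than $c$, we may assume that $0$ is a position of $hP$.
The radius becomes $r_1=r+c\|A^{-1}\|$.
There is a computable $R$ such that every $T\in\Omega$ agrees on $B(r_1)$ with some $P-x$, $|x|\leq R$.
Then $hT=hP-Ax$ on $B(c)$.
Hence $h$ is determined by $A$ and by the $(MR+c)$-patch of $hP$ at $0$.
\end{proof}

The next statement is essentially Kwapisz's theorem \cite{Kwapisz}. We prove it in the form we need.

\begin{prop}
\label{prop:rigid}
If there is a homeomorphism $f:\Omega\to\Omega'$, then $\lambda^k=\lambda'^{k'}$ for some $k,k'\geq1$.
Once $\omega$ and $\omega'$ are replaced by such powers, there is an isomorphism $\Omega\to\Omega'$.
If $\lambda=\lambda'$ and $f$ is an $A$-conjugacy, the isomorphism can be chosen with matrix $A$.
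\end{prop}

\begin{proof}
As $f$ preserves orbits, $f(T-x)=fT-\alpha(T,x)$ for a cocycle $\alpha$, which is continuous (see \cite{JS}).
Choose $\kappa$ such that $\alpha$, and the cocycle of $f^{-1}$, are bounded by $\kappa(|x|+1)$.

Let $Ax$ be the mean of $\alpha(\cdot,x)$ for the invariant measure. It is linear in $x$.
Write a large $x$ as $n\xi$ with $1\leq|\xi|\leq2$, and fix $\eta>0$.
For $y\in B(\eta n)$ we have
$$
\alpha(T,x)+O(\eta n+1)=\alpha(T-y,x)=\sum_{0\leq i<n}\alpha(T-y-i\xi,\xi).
$$
Averaging over $y$ and using unique ergodicity, we get $\alpha(T,x)=Ax+o(|x|)$ uniformly in $T$.
The same holds for $f^{-1}$, so $A$ is invertible.

Choose $\varepsilon$ such that distinct tiles with the same letter, in a tiling of $\Omega'$, are more than $3\varepsilon$ apart.
By uniform continuity there is $r_0$ such that $T_1=T_2$ on $B(r_0)$ implies $fT_2=fT_1-t$ on $B(c+1)$ for some $|t|<\varepsilon$.
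Suppose $T_1=T_2$ on $B(r+r_0)$.
For $x\in B(r)$, applying this to $T_1-x$ and $T_2-x$ gives $fT_2=fT_1-\tau(x)$ on $B(\alpha(T_2,x),c+1)$, where $\tau(x)$ is within $\varepsilon$ of $\alpha(T_1,x)-\alpha(T_2,x)$.
By the choice of $\varepsilon$, the map $\tau$ is locally constant, hence constant.
Since $\alpha(T_2,B(r))$ contains $B(r/\kappa-1)$, we obtain $fT_2=fT_1-t$ on this ball, with $|t|<\varepsilon$.

Set $f_n=\omega'^{-m_n}f\omega^n$, where $m_n$ is chosen so that $s_n=\lambda^n/\lambda'^{m_n}$ lies in $[1,\lambda')$.
By the above, \eqref{eq:up} and \eqref{eq:down}, the following hold for large $n$:
\begin{itemize}
\item $f_n(T-x)=f_nT-s_nAx+o(1)$, uniformly for bounded $x$;
\item if $T_1=T_2$ on $B(r+c+1)$, then $f_nT_2=f_nT_1-t_n$ on $B(r/\kappa-c)$, with $|t_n|<\varepsilon\lambda'^{-m_n}$.
\end{itemize}
Similar estimates hold for $f_n^{-1}$, so both sequences are equicontinuous.
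Along a subsequence $s_n\to s$, and $f_n$ converges to a local $sA$-conjugacy $g$.

Now repeat the construction with $g$ in place of $f$.
This time $t_n=0$, and $g_n$ is an $s_nsA$-conjugacy whose radius is bounded independently of $n$.
By Lemma \ref{lemma:finite}, $s_n$ takes finitely many values.
Hence $\lambda$ and $\lambda'$ are multiplicatively dependent, and we may assume $\lambda=\lambda'$, $m_n=n$ and $s_n=s=1$.

By Lemma \ref{lemma:finite} again, $g_{n+j}=g_n-t$ for some $n$, some $j\geq1$ and some vector $t$.
Then $h=g_n-t/(1-\lambda^{-j})$ satisfies $\omega'^{-j}h\omega^j=h$, so $h$ is an isomorphism.
\end{proof}

Multiplicative dependence of algebraic numbers is decidable, and the exponents can be computed \cite{Masser}.
So from now on we assume $\lambda=\lambda'$, and we have to decide whether an isomorphism exists.
A Pisot number generates the same field as each of its powers, so this reduction preserves the hypotheses of Theorem \ref{theo:main}.
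By the proof of Lemma \ref{lemma:finite}, the matrices of isomorphisms lie in $\GL_d(K)$.

\subsection{Testing a matrix}

\begin{lemma}
\label{lemma:iso}
Let $h$ be an isomorphism with matrix $A$.
\begin{enumerate}
\item $C(hT_1,hT_2)=A\,C(T_1,T_2)$ for all $T_1,T_2\in\Omega$.
\item $h$ has radius $c+2c\|A^{-1}\|$.
\item $h\omega^{m_0}=\omega'^{m_0}h$, where $m_0$ is computable and independent of $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in C(T_1,T_2)$.
By locality, the tilings $\omega'^{jn}hT_i=h\omega^{jn}T_i$ agree on balls centred at $\lambda^{jn}Ax$ whose radii tend to infinity.
So $Ax\in C(hT_1,hT_2)$.
Applying this to $h^{-1}$ as well gives (1).
Statement (2) follows from (1) and \eqref{eq:C}.

The maps $k_n=h\omega^nh^{-1}\omega'^{-n}$ are isomorphisms of $\Omega'$ with matrix $I$, so they have radius $3c$.
By Lemma \ref{lemma:finite}, two of them, with $0\leq n<n'\leq N$, differ by a translation.
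This translation commutes with a power of $\omega'$, so it is trivial.
Thus $h\omega^{n'-n}h^{-1}=\omega'^{n'-n}$, and we can take $m_0=N!$.
\end{proof}

Let $Q'\in\Omega'$ be fixed by a power of $\omega'$.
There is an isomorphism with matrix $A$ sending $P$ to $Q'$ if and only if, for some $r$ and all $x,y\in\R^d$,
\begin{equation}
\label{eq:mld}
\begin{aligned}
P-x=P-y\hbox{ on }B(r)&\ \Longrightarrow\ Q'-Ax=Q'-Ay\hbox{ on }B(c),\\
Q'-Ax=Q'-Ay\hbox{ on }B(r)&\ \Longrightarrow\ P-x=P-y\hbox{ on }B(c).
\end{aligned}
\end{equation}
Indeed, under \eqref{eq:mld} the map $P-x\mapsto Q'-Ax$ and its inverse are uniformly continuous.
They extend to a local $A$-conjugacy, which commutes with a power of the substitutions on a dense orbit, hence everywhere.

\begin{prop}
\label{prop:test}
It is decidable whether a given $A\in\GL_d(K)$ is the matrix of an isomorphism.
Given $M$, it is decidable whether there is an isomorphism of distortion at most $M$.
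\end{prop}

\begin{proof}
By Lemma \ref{lemma:iso}, it suffices to decide \eqref{eq:mld} for a computable $r$ and for each of the finitely many $Q'$ fixed by $\omega'^{m_0}$.
We run two procedures in parallel.

The first one searches for a counterexample $x,y$ in larger and larger balls.
The second one applies the algorithm of Lemma \ref{lemma:compute}, with $R$ large, to the superposition of $P$ and $A^{-1}Q'$.
This superposition is fixed by a substitution with factor $\lambda^{m_0}$, so the algorithm stops exactly when it has finitely many $R$-patches.
If it stops, we test \eqref{eq:mld} on the list.
If \eqref{eq:mld} holds, each patch of the superposition is determined by a larger patch of $P$, so the second procedure stops.
If \eqref{eq:mld} fails, the first one stops.

For the second statement, compose with a power of $\omega'$ to get $1\leq\|A\|<\lambda$.
Then $\|A^{-1}\|\leq M$, and Lemmas \ref{lemma:iso} and \ref{lemma:finite} leave a computable finite set of matrices to test.
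\end{proof}

\section{Bounds for isomorphisms in the Pisot case}
\label{sec:pisot}

From now on $\lambda$ is a Pisot number.

\subsection{Tame sets and states}

A subset of $K^n$ is {\em tame} if its coordinates have a common denominator over the ring of integers of $K$, and are bounded under every embedding of $K$ other than the identity.
A tame set is {\em given} when such a denominator and such a bound are known.
A bounded tame set is finite, and a finite superset can be computed.
Sums and $K$-linear images of given tame sets are given tame sets.
Since $\lambda$ is Pisot, so is the set of finite sums $\sum_{i\geq0}\lambda^iu_i$ with the $u_i$ in a finite subset of $K^n$.
Consequently the positions of a tiling fixed by a power of $\omega$ form a given tame set.
The same is true of the set $\Delta$ of differences of two positions in a tiling of $\Omega$.

A pair $(T_1,T_2)$ is {\em aligned} if the two tilings share a tile.
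Then $(\omega T_1,\omega T_2)$ is aligned and $C\neq\emptyset$.
Conversely, if $C\neq\emptyset$, then $(\omega^nT_1,\omega^nT_2)$ is aligned for large $n$.

In an aligned pair, the {\em state} of a tile $(x,a)\in T_1$ consists of $a$ and of the restrictions of $T_1-x$ and $T_2-x$ to $B(2c+2)$.
The positions of $T_2-x$ lie in the tame set $\Delta+\Delta$, so the number of states is bounded by a computable $S$.
The state of a tile determines the states of its children in $(\omega T_1,\omega T_2)$.
By \eqref{eq:up} it also determines $(D-x)\cap B(\rho+1)$.

We fix a multiple $m$ of $m_0$, $S!$ and $S'!$ such that $\theta=\lambda^m\geq3$.
Let $\cP$ be the finite set of tilings of $\Omega$ fixed by $\omega^m$.
Every isomorphism maps $\cP$ onto $\cP'$.
Let $\Sigma\subset K^d$ be the finite set of sums $\sum_{i\geq1}\lambda^{-i}u_i$, where $(u_i)$ is a sequence of digits with preperiod and period at most $S$.

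A {\em local operator} $O$ assigns to each closed set $D\subset\R^d$ a closed set $O(D)$ with $\mathrm{int}\,D\subset O(D)\subset D$.
We require that $O$ commute with translations and positive homotheties, and that $O(D)\cap U$ depend only on $D\cap U$ when $U$ is open.
The identity is an example, and so is the operator giving the set of accumulation points.

For a tile $(x,a)$ of state $s$, the compact set $O_s=(O(D)-x)\cap F_a$ depends only on $s$, and
\begin{equation}
\label{eq:graph}
\lambda O_s=\bigcup\,(u+O_{s'}).
\end{equation}
The union is over the children of the tile, with digit $u$ and state $s'$.
Thus $O_s$ is the set of {\em values} $\sum_{i\geq 1}\lambda^{-i}u_i$ of the infinite paths that start from $s$ and visit only states $s'$ with $O_{s'}\neq\emptyset$.

\begin{lemma}
\label{lemma:lasso}
Let $(x,a)$ be a tile of state $s$ in an aligned pair $(T_1,T_2)$, with $O_s\neq\emptyset$, and let $\ell$ be a linear form.
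Then $\ell$ attains its maximum on $O_s$ at a point $z\in\Sigma$ with the following property.
There are $Q_1,Q_2\in\cP$ such that $T_i-x-z$ and $Q_i$ have the same germ at $0$, for $i=1,2$.
\end{lemma}

\begin{proof}
For each state with non-empty set, choose a child that realizes the maximum of $\ell$ in \eqref{eq:graph}.
Following these choices from $s$ gives a path whose value $z$ maximizes $\ell$ on $O_s$.
The path has preperiod and period at most $S$, so $z\in\Sigma$.

Consider the $n$-th tile of the path.
Its state, and the place of $\lambda^n(x+z)$ relative to its position, are periodic in $n\geq S$, with period dividing $m$.
So the tilings $\omega^{mn}(T_i-x-z)$, $n\geq1$, all agree on $B(c+2)$.
By \eqref{eq:up} they converge to some $Q_i\in\cP$, which agrees with them on that ball.
\end{proof}

In this situation $D(Q_1,Q_2)$ coincides with $D(T_1,T_2)-x-z$ near $0$, and it is invariant under multiplication by $\theta$.

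\subsection{A canonical colouring}

Distinct elements of $\cP$ have distinct germs at $0$.
Otherwise their coincidence set would be a $\theta$-invariant neighbourhood of $0$, hence all of $\R^d$.
So for $T\in\Omega$ we can define $E_T:\R^d\to\cP\cup\{*\}$ as follows.
We set $E_T(x)=Q$ if $T-x$ and $Q\in\cP$ have the same germ at $0$, and $E_T(x)=*$ if there is no such $Q$.

Write $E=E_P$, and let $\Lambda$ be the tame set of differences of positions of two tilings of $\cP$.
The colouring has the following properties.
\begin{itemize}
\item $E(\theta x)=E(x)$.
\item If $E(x)\neq*$, then $\theta^nx\in\Lambda$ for all large $n$. In particular $x\in K^d$.
\item $E(x)$ is computable for $x\in K^d$.
\end{itemize}
For the last one, note that $\{\theta^nx: n\geq 0\}$ is tame.
So the sets $(P-\theta^nx)|_{B(c+1)}$ take finitely many values, and each determines the next.
We have $E(x)=Q$ exactly when this sequence reaches $Q|_{B(c+1)}$.

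\begin{prop}
\label{prop:colour}
A matrix $A\in\GL_d(\R)$ is the matrix of an isomorphism if and only if there are $Q'\in\cP'$ and a bijection $\beta:\cP\to\cP'$, extended by $\beta(*)=*$, such that
$$
E_{Q'}(Ax)=\beta(E(x))\quad\hbox{for all }x\in\R^d.
$$
\end{prop}

\begin{proof}
If $h$ is an isomorphism, Lemma \ref{lemma:iso} shows that $Q'=hP$ and $\beta=h|_\cP$ work.
For the converse we use the following claim, which holds in $\Omega$ and in $\Omega'$.

\smallskip
{\em If $E_{T_1}=E_{T_2}$ on an open set $U$, then $U\subset C(T_1,T_2)$.}
\smallskip

By repetitivity, applied to the tilings $\omega^{mn}T_1$, the set where $E_{T_1}=P$ is dense.
So $C$ meets $U$ if $U\neq\emptyset$.
Suppose $D$ meets $U$ too.
After applying a large power of $\omega^m$, the pair is aligned, and some tile of $T_1$ has its support inside $U$ and meeting $D$.
Lemma \ref{lemma:lasso}, with the identity operator, gives a point of $D\cap U$ where $E_{T_1}=Q_1$ and $E_{T_2}=Q_2$, with $Q_1,Q_2\in\cP$.
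As this point is in $D$, we have $Q_1\neq Q_2$. This contradiction proves the claim.

Now assume the identity of the statement, and let $P-x=P-y$ on $B(r+c)$.
Then $E_{P-x}=E_{P-y}$ on $B(r)$, so $E_{Q'-Ax}=E_{Q'-Ay}$ on $AB(r)$.
For large $r$, the claim and \eqref{eq:C} give the first line of \eqref{eq:mld}.
The second line is symmetric.
\end{proof}

\subsection{Canonical hyperplanes}

For $v\in K^d\setminus\{0\}$, let $\pi_v$ be the projection of $\R^d$ onto $\R^d/\R v$.
Define a local operator by
$$
O_v(D)=\{z\in D:\ \pi_v(D\cap U)\hbox{ has non-empty interior for all neighbourhoods }U\hbox{ of }z\}.
$$
The set $D\setminus O_v(D)$ is covered by countably many compact sets with nowhere dense projections, so its projection is meagre.
By Baire's theorem, $\pi_v(O_v(D))$ is not meagre unless $O_v(D)$ is empty.

\begin{defi}
The vector $v$ is {\em opaque} for $\Omega$ if, for some pair of tilings, a line of direction $v$ meets both $C$ and $O_v(D)$.
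Otherwise $v$ is {\em transparent}.
\end{defi}

If $v$ is transparent and $U\subset C$ is a ball, then $\pi_v(D)\cap\pi_v(U)$ is meagre.
If $A$ is the matrix of an isomorphism, then $v$ is opaque for $\Omega$ if and only if $Av$ is opaque for $\Omega'$.
The next lemma is the only place where irrationality is used.

\begin{lemma}
\label{lemma:opaque}
If $\lambda$ is irrational, every $v\in K^d\setminus\{0\}$ is opaque.
\end{lemma}

\begin{proof}
Suppose $v$ is transparent.
Infinitely many positions of $P$ lie within distance $c$ of $\R v$.
Their images under $\pi_v$ form a bounded tame set, which is finite.
So two of them have the same image and the same $(c+1)$-patch.
Their difference $w$ is a non-zero multiple of $v$.

By repetitivity, $C_w$ contains balls of radius $1$ with relatively dense centres.
For large $n$, put $w'=\theta^nw$.
The set $C_{w'}=\theta^nC_w$ contains a large ball, so $C_w\cap C_{w'}$ contains a ball.
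By transparency and Baire's theorem, $C_w\cap C_{w'}$ contains a whole line of direction $v$.

Let $J=y+[0,1](w+w')$ be a segment of this line.
For large $k$, put $W=\theta^kw$ and $W'=\theta^kw'$.
Then $P=P-W=P-W'$ on $\theta^kJ+B(c)$.
Take a position $p\in B(\theta^ky,c)$ of $P$.
Consider the set of $t\in[0,1)$ such that $p+t(W+W')$ is a position of $P$.
From such a position we can either add $W$ or subtract $W'$ while keeping $t$ in $[0,1)$, and the result is again a position.
So this set is invariant under the rotation by $1/(1+\theta^n)$.

This angle is irrational, because $\Q(\theta^n)=K$.
Thus $P$ has infinitely many positions in a bounded set, which is impossible.
\end{proof}

Let $(Q_1,Q_2)$ be an aligned pair of tilings of $\cP$, and let $O$ be a local operator.
We denote by $\Gamma(Q_1,Q_2,O)$ the convex cone generated by $O(D(Q_1,Q_2))$.
Let $\Sigma^+\subset K^d$ be the computable finite set of sums $x+z$, where $z\in\Sigma$ and $x\in B(4c\theta)$ is a position of a tiling of $\cP$.

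\begin{lemma}
\label{lemma:cone}
The cone $\Gamma(Q_1,Q_2,O)$ is generated by a subset of $\Sigma^+$.
\end{lemma}

\begin{proof}
By $\theta$-invariance, the cone is generated by the sets $x+O_s$ attached to the tiles of $Q_1$ that meet $B(1)$.
By Lemma \ref{lemma:lasso}, $O_s$ has the same convex hull as $O_s\cap\Sigma$.
\end{proof}

Let $\cH(\Omega)$ be the set of hyperplanes spanned by a $(d-1)$-dimensional face of some cone $\Gamma(Q_1,Q_2,O_v)$.
Here a cone counts as a face of itself.
Let $\cH^+(\Omega)$ be the computable finite set of hyperplanes spanned by subsets of $\Sigma^+$.

Lemma \ref{lemma:cone} gives $\cH(\Omega)\subset\cH^+(\Omega)$.
A pair of tilings of $\cP$ is aligned exactly when $C\neq\emptyset$, and $O_{Av}(AD)=AO_v(D)$.
Hence, by Lemma \ref{lemma:iso},
\begin{equation}
\label{eq:H}
A\,\cH(\Omega)=\cH(\Omega')\quad\hbox{for the matrix $A$ of every isomorphism.}
\end{equation}
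We will never need to compute $\cH(\Omega)$, only to know that it is large.

\begin{lemma}
\label{lemma:expose}
Let $(T_1,T_2)$ be aligned, and let $O$ be a local operator.
Suppose $z_0\in O(D)$, $\nu\neq0$, and the ball $B(z_0-\nu,|\nu|)$ is disjoint from $O(D)$.
Then there is an aligned pair $(Q_1,Q_2)$ of tilings of $\cP$ such that
$$
0\in O(D(Q_1,Q_2))\subset\{y:\langle y,\nu\rangle\geq0\}.
$$
\end{lemma}

\begin{proof}
Every $y\in O(D)$ satisfies $\langle y-z_0,\nu\rangle\geq-|y-z_0|^2/2$.
For each $n$, choose a tile of $\omega^nT_1$ whose support contains $\lambda^nz_0$.
Let $x_n$ be its position, and put $z_n=\lambda^nz_0-x_n$.
Along a subsequence the state is a constant $s$, and $z_n$ converges to some $z_*\in O_s$.

The set $O_s^+=(\lambda^nO(D)-x_n)\cap B(\rho+1)$ depends only on $s$.
Its points satisfy
$$
\langle y-z_n,\nu\rangle\geq-\lambda^{-n}|y-z_n|^2/2,
$$
and therefore $\langle y-z_*,\nu\rangle\geq0$.
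So the minimum of $\langle\cdot,\nu\rangle$ on $O_s$ is also its minimum on $O_s^+$.

Lemma \ref{lemma:lasso} provides a minimizer $z$ and a pair $(Q_1,Q_2)$.
The required inclusion holds near $0$, hence everywhere by $\theta$-invariance.
Since $O(D(Q_1,Q_2))$ contains the interior of $D(Q_1,Q_2)$, the latter set is not $\R^d$.
So the pair is aligned.
\end{proof}

\begin{prop}
\label{prop:wall}
If $v$ is opaque, some hyperplane of $\cH(\Omega)$ does not contain $v$.
\end{prop}

\begin{proof}
Changing the sign of $v$ and applying a power of $\omega$ if needed, we find an aligned pair, a point $x\in C$ and $L>0$ such that $x+Lv\in O_v(D)$.
Choose $\varepsilon$ with $B(x,3\varepsilon)\subset C$.
For $0\leq t\leq L$, consider the closed ball with centre $x+tv$ and radius $\varepsilon(2-t/L)$.
Let $t_0>0$ be the first time at which this ball meets $O_v(D)$, say at $z_0$, and put $\nu=z_0-x-t_0v$.

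The function $|z_0-x-tv|-\varepsilon(2-t/L)$ is positive for $t<t_0$ and vanishes at $t_0$.
Its derivative at $t_0$ is therefore non-positive, which gives $\langle v,\nu\rangle\geq\varepsilon|\nu|/L>0$.

By Lemma \ref{lemma:expose}, there is an aligned pair of tilings of $\cP$ for which $O_v(D)$ is non-empty and $\langle\cdot,\nu\rangle$ is non-negative on $\Gamma=\Gamma(Q_1,Q_2,O_v)$.
As $\pi_v(\Gamma)$ is not meagre, $\Gamma$ and $v$ together span $\R^d$.
If $\Gamma$ has dimension $d-1$, its span is the required hyperplane.
If $\Gamma$ has dimension $d$, then $\nu$ is a non-negative combination of the inner normals of its facets.
One of these normals is not orthogonal to $v$.
\end{proof}

\subsection{Diagonal isomorphisms}

Let $I$ be a non-empty proper subset of $\{1,\dots,d\}$.
Write $\R^d=V_1\oplus V_2$, where $V_1$ corresponds to the coordinates in $I$ and $V_2$ to the others.
The {\em partial inflation} $\Theta_I$ is the map equal to $\theta$ on $V_1$ and to the identity on $V_2$.
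We show that a large gap between the entries of a diagonal isomorphism forces a power of $\Theta_I$ to be a symmetry.

\begin{lemma}
\label{lemma:gap}
Given $I$ and $M$, one can compute one of the following:
\begin{enumerate}
\item an integer $j\geq1$ such that $\Theta_I^j$ is the matrix of an isomorphism $\Omega\to\Omega$;
\item a number $\gamma$ such that every isomorphism $\Omega\to\Omega'$ with matrix $A=\mathrm{diag}(a_i)$, and with $|a_i|\geq\|A\|/M$ for all $i\in I$, satisfies $\max_{i\notin I}|a_i|\geq\|A\|/\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ be an isomorphism as in (2).
Composing with a power of $\omega'^m$, we may assume $1/\theta<\|A\|\leq1$.
Then $h^{-1}$ has radius $3c$.

Let $i\in I$.
Choose $w$, independently of $h$, with $P'-w=P'$ on $B(3c)$ and with non-zero $i$-th coordinate $w_i$.
Then $A^{-1}w\in\Delta$.
So $w_i/a_i$ lies in a given tame set, and it is bounded by $\theta M|w_i|$.
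Hence the restriction of $A$ to $V_1$ belongs to a computable finite set.

Let $\Lambda_1$ be the projection of $\Lambda$ on $V_1$.
By the above, $A\Lambda_1$ lies in a given tame set that does not depend on $h$.
So we can compute $N$ such that
\begin{equation}
\label{eq:N}
(hP-Ax)|_{B(c+1)}\hbox{ takes at most $N$ values as $x$ ranges over }\Lambda_1 .
\end{equation}

For $x\in V_1$, call {\em row} of $x$ the map $r_x:y\mapsto E(x+y)$ on $V_2$.
Suppose there are at most $N+1$ distinct rows.
Since $r_{\theta x}(y)=r_x(\theta^{-1}y)$, the injective map $r\mapsto r(\theta^{-1}\cdot)$ permutes the finite set of rows.
With $j=(N+1)!$ we get $r_{\theta^jx}=r_x$ for all $x$, that is, $E\circ\Theta_I^j=E$.
By Proposition \ref{prop:colour}, $\Theta_I^j$ is then the matrix of an isomorphism $\Omega\to\Omega$.

We test the matrix $\Theta_I^j$, for this $j$, with Proposition \ref{prop:test}.
If the test succeeds, we are in case (1).
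If it fails, there are at least $N+1$ distinct rows that are not identically $*$.
An exhaustive search then finds a set $X\subset V_1\cap K^d$ with $N+1$ elements and a finite set $Y\subset V_2\cap K^d$, such that the restrictions $r_x|_Y$, $x\in X$, are distinct and not identically $*$.
Multiplying $X$ and $Y$ by a power of $\theta$, we may assume $X\subset\Lambda_1$.

Let $\gamma=1+\max_{y\in Y}|y|$, and suppose $\max_{i\notin I}|a_i|<1/\gamma$.
Then $AY\subset B(1)$.
As $h(r_x(y))=E_{hP-Ax}(Ay)$, the restriction $r_x|_Y$ is determined by $(hP-Ax)|_{B(c+1)}$.
This contradicts \eqref{eq:N}, so we are in case (2).
\end{proof}

We say that an isomorphism with matrix $A$ is {\em split} if there are $H_1,\dots,H_d\in\cH^+(\Omega)$ with zero intersection such that $AH_i\in\cH^+(\Omega')$ for all $i$.

\begin{prop}
\label{prop:split}
One can compute $M$ such that, if there is a split isomorphism, then there is an isomorphism of distortion at most $M$.
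\end{prop}

\begin{proof}
There are finitely many choices for the $H_i$ and their images.
For each choice, changes of coordinates in $\GL_d(K)$ on the two sides make $A$ diagonal, and they alter distortions by a computable factor.
So it suffices to treat diagonal isomorphisms.

We compute $M_1=1,M_2,\dots,M_d$ with the following property.
If a diagonal isomorphism exists, then there is one whose $t$ largest entries have modulus at least $\|A\|/M_t$.

Suppose $M_t$ is known, with $t<d$.
Apply Lemma \ref{lemma:gap} with $M=M_t$ to every set $I$ of $t$ indices.
Let $M_{t+1}$ be the largest of $M_t$ and of the numbers $\gamma$ or $\theta^jM_t$ obtained in this way.
Take an isomorphism given by the property at step $t$, and let $I$ index its $t$ largest entries.
In case (2) of the lemma it already satisfies the property at step $t+1$.
In case (1), replace $A$ by $A\Theta_I^{-jn}$, choosing $n\geq0$ so that
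$$
1\leq\min_{i\in I}|a_i|\Big/\max_{i\notin I}|a_i|<\theta^j .
$$
The entries in $I$ remain the largest and keep their ratios, so the property holds at step $t+1$.
Finally, $M_d$ bounds the distortion.
\end{proof}

\section{Decidability of the homeomorphism problem}
\label{sec:decid}

\subsection{Irrational factors}
\label{subsec:irrational}

Let $\lambda$ be irrational.
The intersection of the hyperplanes of $\cH(\Omega)$ is defined over $K$.
By Lemma \ref{lemma:opaque} and Proposition \ref{prop:wall}, it contains no non-zero vector of $K^d$, so it is zero.
By \eqref{eq:H}, every isomorphism is split.

The algorithm is thus the following.
We test the multiplicative dependence of the two factors, answering no if it fails, and we pass to powers.
We compute $M$ with Proposition \ref{prop:split}.
We then decide with Proposition \ref{prop:test} whether there is an isomorphism of distortion at most $M$.
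By Proposition \ref{prop:rigid}, this proves the first statement of Theorem \ref{theo:main}.

\begin{proof}[Proof of Theorem \ref{theo:group}]
By Proposition \ref{prop:rigid}, $G(\Omega)$ is the group of matrices of the isomorphisms $\Omega\to\Omega$.
It is discrete by Lemmas \ref{lemma:finite} and \ref{lemma:iso}, and it contains $\lambda I$.
It permutes the finite set $\cH(\Omega)$, whose intersection is zero.
The subgroup fixing each of these hyperplanes has finite index and is diagonal in a suitable basis.
Its elements with positive entries form an infinite discrete subgroup of $(\R_{>0})^d$.
\end{proof}

\subsection{Integer factors in the plane}

Now $d=2$ and $\lambda$ is an integer, so $K=\Q$.
After rescaling, the tilings of $\cP$ and $\cP'$ have their positions in $\Z^2$.
The colourings then equal $*$ outside $\Z[1/\theta]^2$.
The distortion can no longer be controlled by hyperplanes, and we bound the denominators of $A$ instead.

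We use the digit set $\mathcal{D}=\{-1,0,\dots,\theta-2\}^2$.
Every $x\in\Z^2$ is uniquely $\theta x^*+r$ with $r\in\mathcal{D}$, and iterating $x\mapsto x^*$ leads to $0$.
For a map $f$ on $\Z^2$, put $f_r(x)=f(\theta x+r)$.
The {\em kernel} of $f$ is the smallest set that contains $f$ and is closed under these operations.
A map with finitely many values is {\em automatic} if its kernel is finite.
The first-order theory of $\langle\Z,+,<\rangle$, expanded by the set of powers of $\theta$ and by given automatic maps, is decidable \cite{BHMV}.

Let $Q\in\cP$, and let $x$ range over a rational lattice.
For large $R$, the set $(Q-x)|_{B(R)}$ takes finitely many values, and it determines the corresponding set at $\theta x+r$ for each digit $r$ of the lattice.
Hence $Q$ and $E_Q$ are effectively automatic on every rational lattice.

\begin{lemma}
\label{lemma:discrete}
Take the identity as local operator. If $O_s$ is finite, then $O_s\subset\Sigma$.
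\end{lemma}

\begin{proof}
Let $z$ be the value of a path from $s$.
This path closes a loop, of length $p$ say, within its first $S$ steps.
Let $z_\infty\in\Sigma$ be the value of the path that repeats this loop forever.
Inserting $n$ extra copies of the loop in the original path gives the point $z_\infty+\lambda^{-pn}(z-z_\infty)$ of $O_s$.
As $O_s$ is finite, $z=z_\infty$.
\end{proof}

\begin{prop}
\label{prop:denominators}
One can compute $q$ such that every isomorphism that is not split has, after composition with a power of $\omega'^m$, a matrix $A$ for which $qA$ and $qA^{-1}$ are integral.
\end{prop}

\begin{proof}
Fix independent $w_1,w_2$ with $P-w_i=P$ on $B(c+1)$.
Fix $w_1',w_2'$ likewise for $P'$, and let $C'_{w}=C(P',P'-w)$.
Let $h$ be an isomorphism with matrix $A$.

Suppose that $AC_{w_i}=C(hP,hP-Aw_i)$ contains a ball of radius $\varepsilon$, and let $\theta^n\varepsilon\geq2c$.
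By \eqref{eq:C}, the tilings $hP$ and $hP-\theta^nAw_i$ share a tile, so $\theta^nAw_i\in\Z^2$.
The same remark applies to $h^{-1}$.
It therefore suffices to normalize $A$ so that the four sets $AC_{w_i}$ and $A^{-1}C'_{w'_i}$ contain balls of a computable radius.
We compute such a radius for each of the cases below and keep the smallest, so we need not know which case occurs.

\smallskip
{\em Case 1: for all aligned pairs of $\Omega$, the set $D$ has no accumulation point.}
By Lemma \ref{lemma:iso} the same holds in $\Omega'$.
By Lemma \ref{lemma:discrete}, $D_{w_i}\subset\Z^2+\Sigma\subset q_0^{-1}\Z^2$ for a computable $q_0$, and similarly in $\Omega'$.
Normalize $A$ so that $1\leq|\det A|<\theta^2$.
Then $AD_{w_i}$ lies in a lattice of covolume at least $q_0^{-2}$.
Closed discs of radius $1/(2q_0)$ centred on this lattice have density at most $\pi/4$, so they do not cover the plane.
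Thus $AC_{w_i}$ contains a ball of radius $1/(2q_0)$.
For $A^{-1}$ we obtain the radius $1/(2q_0\theta)$.

\smallskip
{\em Case 2: for some aligned pair, $D$ has an accumulation point.}
Let $O$ be the operator giving the accumulation points.
Take a largest ball that is centred at a given point of $C$ and disjoint from $O(D)$.
Lemma \ref{lemma:expose} gives an aligned pair $(Q_1,Q_2)$ of tilings of $\cP$ such that $O(D(Q_1,Q_2))$ contains $0$ and lies in a half-plane.
We use it to find a line $\R v\in\cH^+(\Omega)$ with $\R Av\in\cH^+(\Omega')$.

If $O(D(Q_1,Q_2))\neq\{0\}$, the cone $\Gamma(Q_1,Q_2,O)$ has a face of dimension one.
We take its span, and we apply Lemma \ref{lemma:cone} to $(Q_1,Q_2)$ and to $(hQ_1,hQ_2)$.

If $O(D(Q_1,Q_2))=\{0\}$, let $v$ be a non-zero point of $D(Q_1,Q_2)$.
Multiplying by a power of $\theta$, we may assume $3c\leq|v|<3c\theta$.
A tile containing $v$ does not contain $0$, so it meets $D(Q_1,Q_2)$ in a finite set.
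By Lemma \ref{lemma:discrete}, $v\in\Sigma^+$.
The same argument for $(hQ_1,hQ_2)$ shows that $\R Av\in\cH^+(\Omega')$.

In both situations we may take $v$ rational.
If $v$ is opaque, Proposition \ref{prop:wall} and \eqref{eq:H} provide a second line, and $h$ is split.
So suppose that $v$ is transparent. Then so is $Av$.

Let $U\subset C_{w_i}$ be a ball.
The set $D_{w_i}$ is a union of integer translates of finitely many compact sets, and $\pi_v(\Z^2)$ is discrete.
Hence $\pi_v(D_{w_i})$ is closed.
By transparency it is meagre in $\pi_v(U)$, so it misses an interval.
Thus $C_{w_i}$ contains a strip of direction $v$.
Likewise $C'_{w_i'}$ contains a strip of direction $Av$.

By \eqref{eq:C}, the set $C_{w_i}$ contains a strip of a given rational direction if and only if, for some $n$, we have $P=P-\theta^nw_i$ on a strip of that direction and of width at least $2c+2$.
As $P$ is automatic, this can be decided by \cite{BHMV}.
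When it holds we find $n$, and $C_{w_i}$ contains a strip of width $2\theta^{-n}$.
Doing this for all lines of $\cH^+(\Omega)$ and of $\cH^+(\Omega')$ gives a computable lower bound for the widths of our four strips.

Finally, normalize $A$ so that the induced map $\R^2/\R v\to\R^2/\R Av$ has norm in $[1,\theta)$.
The images of the four strips then have widths with a computable lower bound.
\end{proof}

The next statement handles the arithmetic groups of symmetries that may remain.

\begin{prop}
\label{prop:automatic}
Given automatic maps $F$ and $F'$ on $\Z^2$, it is decidable whether $F=F'\circ A$ for some $A\in\GL_2(\Z)$.
\end{prop}

\begin{proof}
Let $\mathcal{K}$ and $\mathcal{K}'$ be the two kernels.
For $g\in\mathcal{K}'$, the group $\Per(g)$ of periods of $g$ is first-order definable, so generators for it can be computed.

Consider an integer matrix $A$, a set $\cR\subset\mathcal{K}\times\mathcal{K}'$, and vectors $t_{f,g}\in\Z^2$ for $(f,g)\in\cR$.
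For $r,r'\in\mathcal{D}$, we draw an {\em $r$-arrow} from $(f,g)\in\cR$ to $(f_r,g_{r'})\in\cR$ when
\begin{equation}
\label{eq:arrow}
Ar+t_{f,g}-r'-\theta\,t_{f_r,g_{r'}}\in\Per(g)+\theta\,\Per(g_{r'}).
\end{equation}
Let $\mathsf{S}(f,g,x)$ be the statement $f(x)=g(Ax+t_{f,g})$.
Along such an arrow, $\mathsf{S}(f,g,\theta x+r)$ is equivalent to $\mathsf{S}(f_r,g_{r'},x)$.
We consider three conditions:
\begin{enumerate}
\item[(a)] $(F,F')\in\cR$ and $t_{F,F'}\in\Per(F')$;
\item[(b)] for every $r\in\mathcal{D}$, an $r$-arrow leaves every pair of $\cR$;
\item[(c)] from every pair of $\cR$, a possibly empty chain of $0$-arrows leads to a pair $(f,g)$ with $t_{f,g}\in\Per(g)$ and $f(0)=g(0)$.
\end{enumerate}

Suppose they hold.
By (c), $\mathsf{S}(f,g,0)$ is true for all pairs.
By (b) and induction on the number of digits of $x$, so is $\mathsf{S}(f,g,x)$.
By (a), $F=F'\circ A$.

Conversely, suppose $F=F'\circ A$ with $A\in\GL_2(\Z)$.
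Call $t\in\Z^2$ {\em valid} for $(f,g)$ if $f(x)=g(Ax+t)$ for all $x$.
Since $A$ is onto, the valid vectors form a coset of $\Per(g)$, if there are any.
Let $\cR$ be the set of pairs that have a valid vector, and choose one, $t_{f,g}$, for each pair.
Then (a) holds.
If $t$ is valid for $(f,g)$ and $Ar+t=\theta t^*+r'$ with $r'\in\mathcal{D}$, then $t^*$ is valid for $(f_r,g_{r'})$, and \eqref{eq:arrow} holds.
This gives (b).
With $r=0$, iterating $t\mapsto t^*$ leads to a pair for which $0$ is valid. This gives (c).

There are finitely many choices for $\cR$, for the arrows used in (b) and (c), and for the end points of the chains.
Once a choice is made, the conditions form a system of linear equations over $\Z$ in the entries of $A$, the $t_{f,g}$ and auxiliary unknowns.
The matrices that solve it form either the empty set or a computable coset $A_0+\Z A_1+\dots+\Z A_k$.

It remains to solve $\det(A_0+\sum n_iA_i)=\pm1$ in integers $n_i$.
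For each sign this is a single equation of degree at most two.
The solvability in integers of one such equation is decidable, by a theorem of Siegel \cite{Siegel} (see also \cite{GS}).
\end{proof}

We can now prove the second statement of Theorem \ref{theo:main}.
By Section \ref{subsec:irrational}, we may assume that $\lambda$ is an integer.
We first look for an isomorphism within the distortion bound of Proposition \ref{prop:split}.
If there is none, no isomorphism is split.
By Proposition \ref{prop:denominators}, we then only need to consider matrices $A$ such that $qA$ and $qA^{-1}$ are integral.

For these, $L=A^{-1}\Z^2$ is one of the finitely many lattices between $q\Z^2$ and $q^{-1}\Z^2$.
Fix such a lattice $L=W\Z^2$, a tiling $Q'\in\cP'$ and a bijection $\beta$.
Both sides of the identity $E_{Q'}\circ A=\beta\circ E$ are $\theta$-invariant, and the left side equals $*$ outside $\Z[1/\theta]L$.
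So the identity holds on $\R^2$ if and only if it holds on $L$ and $E$ equals $*$ outside $\Z[1/\theta]L$.

The last condition does not involve $A$.
It only has to be checked on $\Z^2$, where it concerns an automatic map and a subgroup of finite index, so it is decidable.
The identity on $L$ reads $\beta\circ E\circ W=E_{Q'}\circ(AW)$ on $\Z^2$, with $AW\in\GL_2(\Z)$.
Proposition \ref{prop:automatic} decides whether it has a solution.
By Proposition \ref{prop:colour}, an isomorphism exists if and only if the answer is positive for some $L$, $Q'$ and $\beta$.
This completes the proof of Theorem \ref{theo:main}.

\section{Remarks and open problems}
\label{sec:remarks}

\subsection{Range of the results}

A substitution whose expansion is a homothety composed with a rotation of finite order has a power of the form considered here.
Theorem \ref{theo:main} applies to that power.

The value $r=d$ in Theorem \ref{theo:group} is attained by the product of $d$ Fibonacci tilings.
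The theorem fails for integer factors, since the group of the half-hex contains $\GL_2(\Z)$ \cite{CP}.
Lemma \ref{lemma:opaque} explains the difference: for an integer factor, every direction may be transparent.

\subsection{Complexity}

The algorithm contains exhaustive searches, in Proposition \ref{prop:test} and Lemma \ref{lemma:gap}, whose termination we proved without estimates.
We claim no bound on its running time.

\subsection{Remaining cases}

\subsubsection*{Integer factors in higher dimension}

The argument of Section \ref{subsec:irrational} works for an integer factor, in any dimension, whenever every rational direction is opaque.
In general, partial inflations and arithmetic groups occur together, as in the product of two half-hex tilings.
One would need a version of Proposition \ref{prop:denominators} that separates them.

\subsubsection*{Non-Pisot factors}

Section \ref{sec:bounded} still applies.
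However, aligned pairs may have infinitely many states, and the count \eqref{eq:N} is no longer available.
We do not know whether Theorems \ref{theo:main} and \ref{theo:group} extend to this case.

\subsubsection*{Self-affine tilings}

When the expansion has eigenvalues of different moduli, the maps $f_n$ in the proof of Proposition \ref{prop:rigid} need not be equicontinuous.
A different reduction is needed there.

\end{document}
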